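\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cub}{^{\square}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\sgn}{sgn}

\title{Dual cells, cobordisms and cubical flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Adiprasito and Liu: two cubulations of a closed PL manifold are related by cubical Pachner moves exactly when their dual hypersurfaces are cobordant. The moves are read off from products of cubes with their dual cells. Only textbook PL topology and convexity are used.
\end{abstract}

\maketitle

\section{Introduction}

By Pachner's theorem \cite{Pachner}, any two triangulations of a closed PL manifold are connected by moves that trade a ball in the boundary of a simplex for the complementary ball. With a cube in the role of the simplex one gets the \emph{cubical Pachner moves}, and Habegger asked whether these connect any two cubulations. They do not: on the circle, they preserve the parity of the number of edges.

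Funar \cite{Funar} explained this obstruction topologically. The midplanes of the cubes of a cubulation $X$ of $M$ fit together to form a normal crossing hypersurface $H_X\subset M$, that is, the image of a generic immersion. Two such hypersurfaces are \emph{cobordant} if they are the two ends of a normal crossing hypersurface in $M\times[0,1]$. Funar showed that moves preserve the cobordism class of $H_X$, and conjectured that there is no further invariant.

\begin{thm}[Adiprasito--Liu \cite{AL}]\label{thm:main}
Let $X_0$ and $X_1$ be PL cubulations of a closed PL manifold $M$. The following are equivalent.
\begin{enumerate}
\item The hypersurfaces $H_{X_0}$ and $H_{X_1}$ are cobordant.
\item Some PL cubulation of $M\times[0,1]$ has its two ends isomorphic to $X_0$ and $X_1$.
\item A sequence of cubical Pachner moves leads from $X_0$ to $X_1$.
\end{enumerate}
\end{thm}

As in \cite{AL}, conditions (2) and (3) concern complexes up to isomorphism. Accordingly, (1) refers to some choice of PL homeomorphisms $X_i\to M$. The isotopy classes of these, which Funar calls markings, are tracked neither there nor here.

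Surfaces were treated by Funar \cite{FunarS}. The only earlier proof in all dimensions that we know is that of \cite{AL}. It takes $(1)\Rightarrow(2)$ from \cite{Funar}, develops cubical stellar and derived subdivisions, and transfers to them two theorems of Adiprasito and Benedetti \cite{AB1,AB2}, one making links shellable and one making the cylinder collapsible. A cubical version of Whitehead's theorem on second derived neighborhoods \cite{Whitehead} then turns the collapse into a shelling.

We keep the plan of passing from a collapse to a shelling to moves, but need none of these tools. Instead we replace a cubulation $X$ by the union of the products $F\times F^*$ of its cubes with their dual cells. The dual cells may be triangulated freely before they are cut into cubes, so they can be given whatever shellings we need. Two observations then do the work. Coning off the dual cells shows that the replacement is a sequence of moves (Proposition~\ref{prp:cone}). An elementary collapse corresponds to shelling just two of the products (Proposition~\ref{prp:collapse}).

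The preliminary lemmas are variants of known arguments, and we prove them all. Lemma~\ref{lem:moves} is standard and also appears, for cylinders, in \cite{AL}. Lemma~\ref{lem:many} combines the line shellings of Bruggesser and Mani \cite{BM} with a perturbation argument of Adiprasito and Izmestiev \cite{AI}. The inflation of Section~\ref{ssc:inflate} is essentially the construction by which Babson and Chan \cite{BC} obtain cubical spheres from immersions.

\section{Preliminaries}

\subsection{Basic definitions}

Manifolds, balls, charts and triangulations are PL \cite{RS}, and manifolds are compact. A \emph{cubical complex} is a finite cell complex whose closed cells are embedded combinatorial cubes; two cubes may share several faces. A \emph{cubulation} of a manifold is a cubical complex PL homeomorphic to it. We use the same letter for a subcomplex and its underlying space. A \emph{facet} of a cell is a face of codimension one.

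A union of facets of a simplex is a ball if and only if it uses some facets but not all. For cubes the criterion is the following (see \cite{BEE}):
\begin{quote}
$(*)$ A union of facets of a cube is a ball if and only if it includes some facet but not the opposite one.
\end{quote}
Every other union of facets is empty or the product of a sphere and a cube.

A pair of cells $(A,B)$ is \emph{free} if $B$ is the only cell strictly containing $A$. A \emph{collapse} is a sequence of removals of free pairs. A cube collapses onto every ball $D$ as in $(*)$. Indeed, write the cube as $F\times[0,1]$ with $D=(F\times 0)\cup(E\times[0,1])$, and remove the pairs $(G\times 1,G\times[0,1])$, for the faces $G\not\subseteq E$ of $F$, by decreasing dimension. In particular a cube collapses onto any facet, and hence onto any face.

Let $Y$ be a cubulated $n$-manifold. The \emph{dual cell} $F^*$ of a cube $F$ is the subcomplex of the barycentric subdivision spanned by the barycenters of the cubes containing $F$. It is a ball of dimension $n-\dim F$, and $F^*\subseteq\partial G^*$ whenever $G\subsetneq F$. If $F\subseteq\partial Y$, then $F^\partial:=F^*\cap\partial Y$ is the dual cell of $F$ in $\partial Y$, and it lies in $\partial F^*$.

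A subset $H$ of an $n$-manifold $W$ is a \emph{normal crossing hypersurface} if each point of $W$ is the origin of a chart in which $H=\{x_1\cdots x_k=0\}$. At a boundary point the chart is $\{x_n\ge0\}$ and we require $k<n$. The number $k\geq 0$ is the \emph{multiplicity} of the point. The union $H_Y$ of the dual cells of the edges of $Y$ is an example. It meets each cube $F$ in its midplanes, and near a relative interior point of $F$ the pair $(Y,H_Y)$ is the product of $(F,H_Y\cap F)$ with a ball.

\subsection{Cubical Pachner moves and shellings}

A \emph{cubical Pachner move} on a closed cubulated $d$-manifold takes a subcomplex isomorphic to a $d$-ball in the boundary complex of the $(d+1)$-cube, and replaces it by the complementary ball. We write $X\sim X'$ if $X$ and $X'$ are related by such moves.

Let $P$ be an $n$-dimensional simplicial or cubical complex and $D$ a subcomplex of smaller dimension. We call $P$ \emph{shellable from $D$} if $P=D\cup C_1\cup\dots\cup C_m$, where each $C_j$ is an $n$-cell that meets $D\cup C_1\cup\dots\cup C_{j-1}$ in an $(n-1)$-ball. If $D=\emptyset$, the cell $C_1$ is exempt and we simply say \emph{shellable}. A cubical complex that is shellable from $D\ne\emptyset$ collapses onto $D$, one cube at a time.

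\begin{lem}\label{lem:moves}
Let $Z$ be a cubical complex of dimension $d+1$, and let $Z_0$, $Z_1$ be disjoint subcomplexes that are closed $d$-manifolds. Suppose that each $d$-cube of $Z_0\cup Z_1$ lies in exactly one $(d+1)$-cube, and every other $d$-cube in exactly two. If $Z$ is shellable from $Z_0$, then $Z_0\sim Z_1$.
\end{lem}

\begin{proof}
Let $S_j$ be the union of the $d$-cubes that lie in exactly one of $Z_0,C_1,\dots,C_j$. Then $S_0=Z_0$ and $S_m=Z_1$. No $d$-cube lies in three of these sets, so the ball along which $C_j$ is attached is contained in $S_{j-1}$, and hence equals $C_j\cap S_{j-1}$. Replacing it by the other facets of $C_j$ gives $S_j$.
\end{proof}

\subsection{From simplices to cubes}

A simplicial complex $P$ has a standard subdivision $P\cub$ into cubes $[\rho,\sigma]$, indexed by the pairs of nonempty simplices $\rho\subseteq\sigma$. The cube $[\rho,\sigma]$ consists of the points of $\sigma$ whose largest barycentric coordinate is attained at every vertex of $\rho$.

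\begin{lem}\label{lem:product}
Let the simplicial complex $P$ be shellable from $D$. Let $F$ be a cube and $E$ a possibly empty union of its facets. If $D\neq\emptyset$ or $E$ is a ball, then $F\times P\cub$ is shellable from $(E\times P\cub)\cup(F\times D\cub)$.
\end{lem}

\begin{proof}
We first shell $P\cub$ from $D\cub$. In the shelling of $P$, a simplex $\sigma$ is attached along the facets opposite to a proper subset $R$ of its vertices. Attach its cubes $[v,\sigma]$ in any order that begins with a vertex $u\notin R$. The facets of $[v,\sigma]$ form opposite pairs
\[
[vw,\sigma],\quad [v,\sigma\setminus w]\qquad (w\in\sigma,\ w\ne v).
\]
The cube is attached along the facets of the first kind for which $w$ precedes $v$, and those of the second kind for which $w\in R$. If $v\ne u$, then $(*)$ holds with $w=u$. If $v=u$, it holds with any $w\in R$, and $R$ is empty only for the exempt first simplex.

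Now multiply by $F$. If a cube $C$ of $P\cub$ is attached along $D_C$, then $F\times C$ is attached along $(E\times C)\cup(F\times D_C)$. This union of facets satisfies $(*)$, because $E$ or $D_C$ does.
\end{proof}

\subsection{Shelling many balls at once}

A triangulation of a simplex is \emph{regular} if there is a function $\omega$ such that each of its cells is the exact set on which $\omega$ agrees with some affine function $\ell\le\omega$. Equivalently, $\omega$ is affine on the cells and strictly convex across every interior cell of codimension one.

Any finitely many convex polytopes in a simplex are subcomplexes of a regular triangulation. To see this, form $\sum|\ell|$ over their defining inequalities $\ell\ge0$, and perturb the values of this function generically at the vertices of its domains of linearity \cite[Chapter~2]{DRS}.

\begin{lem}\label{lem:many}
Let $(P_i,D_i)$ be finitely many pairs in a manifold $W$, where $P_i$ is a ball and $D_i\subseteq\partial P_i$ is empty or a ball of dimension $\dim P_i-1$. Then $W$ has a triangulation in which all $P_i$ and $D_i$ are subcomplexes and each $P_i$ is shellable from $D_i$. Finitely many further subpolyhedra may be required to be subcomplexes.
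\end{lem}

The balls may overlap, and the same ball may occur in several pairs.

\begin{proof}
Embed $W$ in a simplex $\Sigma$. Choose PL homeomorphisms $f_i\colon\Delta_i\to P_i$ from simplices such that $f_i^{-1}(D_i)$ is empty or a facet \cite[Chapter~3]{RS}. Choose a regular triangulation $K_i$ of $\Delta_i$, with function $\alpha_i$, on whose simplices $f_i$ is affine. Then choose a regular triangulation of $\Sigma$, with function $\beta$, in which $W$, the given subpolyhedra and all $f_i(\sigma)$ with $\sigma\in K_i$ are subcomplexes. Let $T$ be its restriction to $W$.

The triangulation $f_i^{-1}(T)$ refines $K_i$. It is regular, with function $\alpha_i+\varepsilon\,\beta\circ f_i$ for small $\varepsilon>0$: the first term gives strict convexity between the maximal simplices of $K_i$, and the second gives it inside them.

It remains to shell a regular triangulation of a simplex $\Delta$ from $D$, where $D$ is empty or a facet. Take a generic point $p$ of the affine hull, inside $\Delta$ in the first case, and beyond $D$ but beyond no other facet in the second. For a maximal simplex $\sigma$, let $\ell_\sigma$ be the affine function that agrees with $\omega$ on $\sigma$. Order these simplices by decreasing $\ell_\sigma(p)$. We claim that $\sigma$ is attached exactly along its \emph{visible} facets, those whose hyperplanes separate $\sigma$ from $p$.

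A visible facet either lies in $D$ or is shared with a simplex $\tau$ on the side of $p$, and then $\ell_\tau(p)>\ell_\sigma(p)$. Conversely, let $x\in\sigma$ lie in no visible facet. Then the segment from $x$ to $p$ enters the interior of $\sigma$ at once, so $x\notin D$. For any other maximal simplex $\tau\ni x$, the function $\ell_\sigma-\ell_\tau$ vanishes at $x$ and is positive in the interior of $\sigma$. It is therefore positive at $p$, and $\tau$ comes after $\sigma$. This proves the claim.

Finally, the facets of $\sigma$ are never all visible. At least one is visible unless $p\in\sigma$, in which case $D=\emptyset$ and $\sigma$ comes first.
\end{proof}

\subsection{Inflating a hypersurface}\label{ssc:inflate}

Let $H$ be a normal crossing hypersurface in an $n$-manifold $W$. We replace each point $x$ of multiplicity $k$ by a $k$-cube.

Near $x$, the sets of constant multiplicity have $3^k$ local components, the \emph{local strata}. In a chart they are given by the signs of $x_1,\dots,x_k$. Ordered by reverse inclusion of closures, they form the face poset of a $k$-cube $N_x$, which therefore does not depend on the chart. For $x'$ near $x$, the cube $N_{x'}$ is the face of $N_x$ that corresponds to the local stratum containing $x'$. The \emph{inflation} of $W$ along $H$ is
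\[
\widehat W=\{(y,x): x\in W,\ y\in N_x\}.
\]
Over a chart it is the polyhedron
\[
\{(y,x)\in[-1,1]^k\times\R^n:\ y_i=\sgn x_i \text{ if } i\le k \text{ and } x_i\ne0\}
=\Lambda^k\times\R^{n-k},
\]
where $\Lambda$ is the graph of the sign function with its jump filled in. At the boundary, the last factor is a half-space. As $\Lambda$ is a broken line, $\widehat W$ is a PL $n$-manifold. Its boundary is the inflation of $\partial W$ along $H\cap\partial W$.

Call a triangulation $T$ of $W$ \emph{compatible} with $H$ if, for every $k$, the points of multiplicity at least $k$ form a subcomplex. Multiplicity is then constant on the interior of each cube $C$ of $T\cub$, so the cubes $N_x$ over this interior are identified with a single cube $N_C$. Near a point of a face $A$ of $C$, the interior of $C$ lies in a single local stratum, so $N_C$ is a face of $N_A$. Hence the products $G\times C$, with $C\in T\cub$ and $G$ a face of $N_C$, form a cubulation $\widehat T$ of $\widehat W$.

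\begin{lem}\label{lem:lift}
If $T\cub$ collapses onto a subcomplex $L$, then $\widehat T$ collapses onto the preimage of $L$.
\end{lem}

\begin{proof}
Consider the removal of one free pair $(A,B)$. Collapse $N_A$ onto its face $N_B$, and for each pair $(G,G')$ in this collapse remove $(G\times A,G'\times A)$. Then remove the pairs $(G\times A,G\times B)$, for the faces $G$ of $N_B$, by decreasing dimension. Each pair is free when it is removed, and these are all the cells over the interiors of $A$ and $B$.
\end{proof}

\section{Dual cells and collapses}

Let $Y$ be a cubulated manifold, and let $T$ be a triangulation of it in which all dual cells are subcomplexes. Then $T$ is compatible with $H_Y$. If $F^*$ is the smallest dual cell containing $x$, the local strata at $x$ correspond to the cells $G^*$ with $G\subseteq F$, so $N_x=F$. The inflation along $H_Y$ is thus the cubulated manifold
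\[
Y_T:=\bigcup_{F\in Y}F\times F^*\ \subseteq\ Y\times T\cub ,
\]
and its boundary is $(\partial Y)_T$. This is the classical handle decomposition of $Y$. Here and below, second factors carry their standard cubical subdivisions.

Dual cells reverse inclusions. So for every subcomplex $K$ and every cube $F$ of $Y$,
\begin{equation}\label{eq:meet}
(F\times F^*)\cap\bigcup_{G\in K}G\times G^*=(F\cap K)\times F^*. \tag{$**$}
\end{equation}

\begin{prp}\label{prp:cone}
Let $X$ be a closed cubulated $d$-manifold, and let $T$ be a triangulation of it in which all dual cells are shellable subcomplexes. Then $X_T\sim X$.
\end{prp}

\begin{proof}
Let $o*T$ be the cone over $T$, and put
\[
Z=\bigcup_{F\in X}F\times(o*F^*)\ \subseteq\ X\times(o*T)\cub .
\]
This complex contains $X_T$ and $X\times o$ as disjoint subcomplexes. The complement of $X\times o$ is homeomorphic to the manifold $X_T\times[0,1)$. For a $d$-cube $F$ the cone $o*F^*$ is a segment, so $F\times o$ lies in exactly one $(d+1)$-cube. By Lemma~\ref{lem:moves} it suffices to shell $Z$ from $X_T$.

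Attach the blocks $F\times(o*F^*)$ by increasing dimension of $F$. As in \eqref{eq:meet}, each meets the union of $X_T$ and the earlier blocks in
\[
\bigl(\partial F\times(o*F^*)\bigr)\cup(F\times F^*).
\]
The cone $o*F^*$ is shellable from $F^*$. Indeed, follow a shelling of $F^*$: each simplex $o*\sigma$ is attached along $\sigma$ and the cones over a proper subset of the facets of $\sigma$. So Lemma~\ref{lem:product} shells each block from the set along which it is attached.
\end{proof}

\begin{prp}\label{prp:collapse}
Let $Y$ be a cubulated manifold with boundary $X_0\sqcup X_1$. If $Y$ collapses onto $X_0$, then $X_0\sim X_1$.
\end{prp}

\begin{proof}
By Lemma~\ref{lem:many}, there is a triangulation $T$ of $Y$ in which
\begin{enumerate}
\item[(a)] all dual cells of $Y$ and of $\partial Y$ are shellable;
\item[(b)] $F^*$ is shellable from $F^\partial$ for every cube $F$ of $X_0$;
\item[(c)] $A^*$ is shellable from $B^*$ for every pair $(A,B)$ of the collapse.
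\end{enumerate}
We build $Y_T$ from $(X_0)_T$ one product at a time, reading off the attaching sets from \eqref{eq:meet}. First, for the cubes $F$ of $X_0$ by increasing dimension, attach
\[
F\times F^*\quad\text{along}\quad(\partial F\times F^*)\cup(F\times F^\partial).
\]
Then run the collapse backwards. When the pair $(A,B)$ is restored, $B$ meets the current subcomplex of $Y$ in the union $E$ of its facets other than $A$, which is a ball. Attach first
\[
B\times B^*\quad\text{along}\quad E\times B^*,
\]
and then
\[
A\times A^*\quad\text{along}\quad(\partial A\times A^*)\cup(A\times B^*).
\]
Lemma~\ref{lem:product} applies to these three steps by (b), (a) and (c), respectively. So the manifold $Y_T$ is shellable from $(X_0)_T$, and Lemma~\ref{lem:moves} gives $(X_0)_T\sim(X_1)_T$. By (a) and Proposition~\ref{prp:cone}, $X_0\sim X_1$.
\end{proof}

\section{Proof of the cubical Pachner theorem}

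\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(3)\Rightarrow(2)$. Start with $X_0\times[0,1]$. For each move, glue a cube to the current upper boundary along the ball that the move removes. Gluing on a ball in this way does not change the PL type of the cylinder \cite[Chapter~3]{RS}, and the final upper boundary is $X_1$.

$(2)\Rightarrow(1)$. If $Y$ is the given cubulation, then $H_Y$ is the required cobordism.

$(1)\Rightarrow(3)$. Let $H\subset M\times[0,1]$ be a cobordism, and regard $X_i$ as a cubulation of $M\times i$. By Lemma~\ref{lem:many}, there is a triangulation $T$ of $M\times[0,1]$, compatible with $H$, in which
\begin{itemize}
\item the dual cells of $X_0$ and $X_1$ are shellable;
\item for every cube $F$ of $X_0$, the prism $F\times[0,1]$ is shellable from the ball $(F\times0)\cup(\partial F\times[0,1])$.
\end{itemize}
By Lemma~\ref{lem:product}, applied with a point as the cube, each prism is still shellable from this ball in $T\cub$, and so collapses onto it. Taking the prisms by decreasing dimension, we see that $T\cub$ collapses onto $M\times0$.

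Now inflate along $H$. The result $\widehat T$ is a cubulated manifold with boundary $(X_0)_T\sqcup(X_1)_T$, and by Lemma~\ref{lem:lift} it collapses onto $(X_0)_T$. Propositions~\ref{prp:cone} and~\ref{prp:collapse} give
\[
X_0\sim(X_0)_T\sim(X_1)_T\sim X_1 .\qedhere
\]
\end{proof}

\end{document}
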